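\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\Gr}{\mathsf G}
\newcommand{\dpart}{d_{\mathrm{part}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\End}{End}
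\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{Sparse graph limits can remember the number of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a local-global limit of bounded degree graphs need not be approximable by graphs of every large order, even in the weaker partition metric. Up to a factor $1+o(1)$, the orders of the approximating graphs can be confined to a set whose gaps exceed any given computable function, and this is best possible. Hence no family of random graph models, defined for all large orders, accounts for all such limits. This answers a question of Bollob\'as and Riordan for these two notions of convergence. We also show that a generic limit cannot be rescaled by any factor other than $1$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{coloring} of a finite graph $G$ is an arbitrary map $c:V(G)\to\{1,\dots,q\}$. Write $|G|$ for the number of vertices of $G$. The \emph{quotient} $G/c$ is the list of numbers
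\[
\frac{|c^{-1}(a)|}{|G|},\qquad
\frac{|\{(x,y): xy\in E(G),\ c(x)=a,\ c(y)=b\}|}{|G|}\qquad(1\le a,b\le q).
\]
Let $Q_q(G)$ be the set of all quotients with $q$ colors, and put
\[
\dpart(G,H):=\sum_{q\ge1}2^{-q}\min\bigl(1,d_{\mathrm{Haus}}(Q_q(G),Q_q(H))\bigr),
\]
where the Hausdorff distance is taken in the supremum norm. This is the \emph{partition metric} of Bollob\'as and Riordan \cite{BR}, in the form used in \cite{BCG}.

For graphs of bounded degree one can record more, namely the distribution of the colored ball of each fixed radius around a random vertex. Hausdorff convergence of the resulting sets of distributions is called \emph{local-global convergence}. It was also introduced in \cite{BR}, through the coloured neighbourhood metric, and was developed by Hatami, Lov\'asz and Szegedy \cite{HLS}. It implies convergence in $\dpart$, and every sequence of graphs of bounded degree has a local-global convergent subsequence. By a \emph{limit} we always mean the limit of a sequence whose orders tend to infinity.

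In the two classical theories, a limit carries no information about the orders of the graphs that converge to it. A limit of dense graphs is a graphon, and sampling from it gives approximations of every large order \cite{LS}. For Benjamini--Schramm limits \cite{BS}, it suffices to take many disjoint copies of one good approximation and add a few isolated vertices. This device is not available in the partition metric, which distinguishes an expander from two copies of it.

Bollob\'as and Riordan \cite{BR} asked whether each of their metrics has a natural family of random graph models that plays the role of sampling from graphons. Every model should converge almost surely, and every limit should be the limit of one of the models. We read the question in the usual setting of graph limits: the orders in a convergent sequence need only tend to infinity, whereas a model produces a random graph on $n$ vertices for every large $n$. Whatever ``natural'' may mean, a positive answer then requires that every limit can be approximated at every large order. Our main theorem shows that this fails badly.

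\begin{thm*}
Let $f:\N\to\N$ be computable. There are a local-global convergent sequence $(G_j)$ of connected graphs of bounded degree, with $|G_j|\to\infty$, and integers $n_1<n_2<\cdots$ with $n_{i+1}\ge f(n_i)$, such that every sequence of finite graphs $(H_j)$ with $\dpart(G_j,H_j)\to0$ satisfies
\[
\inf_i\left|\frac{|H_j|}{n_i}-1\right|\longrightarrow 0 .
\]
\end{thm*}

The assumption that $f$ is computable cannot be dropped; see Remark \ref{rem:optimal}. Taking $f(n)=n^2$ and looking at orders near $n_i^{3/2}$, we obtain:

\begin{cor*}
There are a local-global limit $\cG$, a number $\varepsilon>0$, and infinitely many $n$ such that every graph on $n$ vertices has partition distance at least $\varepsilon$ from $\cG$. In particular, no random graph model converges to $\cG$, either locally-globally or in the partition metric.
\end{cor*}

Limits of this kind are in fact the rule. Let $\mathcal L_D$ be the compact metric space of limits of graphs of maximum degree at most $D$, for either of the two notions of convergence. The \emph{scaling set} $\mathcal F(\cG)$ of $\cG\in\mathcal L_D$ consists of those $t\in(0,\infty)$ for which there are two sequences $(H_j)$, $(H_j')$ of such graphs, both converging to $\cG$, with $|H_j'|/|H_j|\to t$. The limit of a random graph model has scaling set $(0,\infty)$.

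\begin{thm*}
For $D\ge26$, the limits with scaling set $\{1\}$ form a dense $G_\delta$ subset of $\mathcal L_D$.
\end{thm*}

Several earlier results are close to ours. Adler, K\"ohler and Peng \cite{AKP} gave local rules whose exact solutions are built from iterated zig-zag products and have restricted orders. In a graph limit, however, every rule may fail on a small proportion of the vertices. Kun and Thom \cite{KT} showed that property (T) allows one to correct almost symmetries in spite of such errors, and they used this to find graphings that are not local-global limits at all. Alekseev and Thom \cite{AT1,AT2,AT3} recognized the two-sided action of a finite group on itself inside metric ultraproducts. In this way they showed that first-order properties of $\Sym(n)$ or of $M_n(\mathbb C)$ can force $n$ to be asymptotic to the order of a finite simple group. Ando and Goldbring \cite{AG} proved that no tracial matrix ultraproduct is elementarily equivalent to a nontrivial amplification of itself. They detect the dimension by means of the relation $V(u\otimes1)V^*=u\otimes u$ for a multiplicative unitary $V$.

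The model-theoretic results use alternating quantifiers over all permutations or all matrices. A graph limit offers only one quantifier, over colorings with a bounded number of colors. What we add is a way to make this suffice, and to make the restriction on the order as strong as it can be. The relation used in \cite{AG} reappears here over the field $\F_2$. It forces a vector space to have a distinguished basis, on which we then run a Turing machine.

Section \ref{sec:outline} derives both theorems from three statements, and each of the remaining sections proves one of them. We use standard facts about ultraproducts and about property (T), for which see \cite{BHV}. The results from algebraic K-theory that we need are listed in Section \ref{sec:group}.

\section*{Declaration of AI usage}

The arguments and the text of this paper were produced by an AI system.

\section{Outline of the proof}\label{sec:outline}

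Let $\cU$ be a nonprincipal ultrafilter on $\N$. Unless we say otherwise, limits in $j$ and the symbols $o(\cdot)$ and $\sim$ refer to $\cU$, and assertions about the $j$th term of a sequence are meant for $\cU$-almost all $j$.

Let $\bX=(X_j)$ be a sequence of finite sets with their uniform measures. We write $(\fA_\bX,\mu)$ for the measure algebra of sequences $B_j\subseteq X_j$, modulo sequences of limiting measure zero. We write $(\cS_\bX,d)$ for the metric ultraproduct of the groups $\Sym(X_j)$ with the normalized Hamming metric. An \emph{action on $\bX$} of a group is a homomorphism from that group to $\cS_\bX$. For a subgroup $\Lambda$ of the acting group, put
\[
\Inv(\Lambda,\bX):=\{\mu(B): B\in\fA_\bX\text{ is $\Lambda$-invariant}\}.
\]
We call $\Lambda$ \emph{ergodic} if this set is $\{0,1\}$.

\begin{lem}\label{lem:invariant}
Let $B=(B_j)\in\fA_\bX$.
\begin{enumerate}
\item If a group $\Lambda$ with property (T) acts on each $X_j$ and $B$ is $\Lambda$-invariant, then $B$ is represented by unions of $\Lambda$-orbits.
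\item If finite groups $L_j$ act on $X_j$ and $B$ is invariant under every sequence $l_j\in L_j$, then $B$ is represented by unions of $L_j$-orbits.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h_j$ be obtained by averaging $1_{B_j}$ over each orbit. Then $\|h_j-1_{B_j}\|_2\to0$. In (1) this follows from property (T). In (2) it holds because $\max_{l\in L_j}|lB_j\triangle B_j|=o(|X_j|)$. The sets $\{h_j>1/2\}$ therefore represent $B$.
\end{proof}

We turn actions into graphs as follows. Let $\Delta$ be a group with generators $s_1,\dots,s_r$, and let $X$ be a finite $\Delta$-set with $|X|>4r$. The graph $\Gr(X)$ has vertex set $X\times\{0,\dots,2r\}$, and we call $X\times\{a\}$ its $a$th \emph{layer}. For $x\in X$, join $(x,0)$ to $(x,a)$ for $1\le a\le 2r$, and join $(x,2i-1)$ to $(s_ix,2i)$ for $1\le i\le r$. Finally, put a circulant graph inside each layer, chosen so that the vertices in layer $a\ge1$ have degree $2a$ and those in layer $0$ have degree $4r+2$. If $X$ is transitive, then $\Gr(X)$ is connected.

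Consider colorings $c_j$ of graphs $G_j$ and $c_j'$ of graphs $H_j$, with a number of colors that does not depend on $j$. They \emph{match} if $G_j/c_j-H_j/c_j'\to0$. We say that $(H_j)$ \emph{imitates} a sequence $\bX$ of finite $\Delta$-sets if
\begin{itemize}
\item the colorings of $\Gr(X_j)$ by layers are matched by colorings of $H_j$, and
\item every sequence of colorings of $H_j$ is matched by colorings of $\Gr(X_j)$.
\end{itemize}
This is the case whenever $\dpart(\Gr(X_j),H_j)\to0$. The first of our three statements, proved in Section \ref{sec:decode}, recovers an action from an imitation.

\begin{thm}\label{thm:decode}
If $(H_j)$ imitates $\bX$, then $\Delta$ has an action on a sequence $\bY=(Y_j)$ such that $|H_j|\sim(2r+1)|Y_j|$ and
\[
\Inv(\Lambda,\bY)\subseteq\Inv(\Lambda,\bX)
\]
for every finitely generated subgroup $\Lambda\le\Delta$.
\end{thm}

We will always take $\Delta=\Gamma\times\Gamma$. Two homomorphisms $\phi,\psi:\Gamma\to K$ give the \emph{two-sided action} $(g,h)x:=\phi(g)x\psi(h)^{-1}$ on $K$. The second statement is essentially due to Kun and Thom \cite{KT} and to Alekseev and Thom \cite{AT1,AT2}. We prove the form that we need in Section \ref{sec:regular}.

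\begin{thm}\label{thm:regular}
Let $\Gamma$ be a finitely presented group with property (T). Suppose that $\Gamma\times\Gamma$ acts on $\bY$ and that both factors are ergodic. Then there are finite groups $K_j$ and surjections $\phi_j,\psi_j:\Gamma\to K_j$ such that, after adding and removing $o(|Y_j|)$ points, we may identify $Y_j$ with $K_j$ and the given action with the two-sided one.
\end{thm}

The orbits of a subgroup of either factor on $K_j$ are cosets, so they all have the same size. It follows that
\begin{equation}\label{eq:onto}
\Lambda\times1\text{ is ergodic}\quad\Longrightarrow\quad\phi_j(\Lambda)=K_j,
\end{equation}
and likewise for $1\times\Lambda$ and $\psi_j$.

The third statement, proved in Section \ref{sec:group}, supplies a group with very few relevant quotients. Put $M(k):=\SL_{5k^2}(\F_2)$, a nonabelian simple group.

\begin{thm}\label{thm:group}
Let $g:\N\to\N$ be computable. There are an infinite set $S$ of positive integers, a finitely presented group $\Gamma$ with property (T), and finitely generated subgroups $\Gamma_0,P,P^*\le\Gamma$ with the following properties.
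\begin{enumerate}
\item If $k<k'$ belong to $S$ and $k$ is large, then $k'\ge g(k)$.
\item For all large $k\in S$ there is a surjection $\pi_k:\Gamma\to M(k)$ such that the following holds. Suppose that $k_j\to\infty$ in $S$, and give $X_j:=M(k_j)$ the two-sided action with $\phi=\psi=\pi_{k_j}$. Then $\Gamma_0\times1$, $1\times\Gamma_0$ and $P\times P$ are ergodic, and
\[
\Inv(P^*\times P,\bX)\subseteq\{0,\tfrac12,1\}.
\]
\item Let $\phi:\Gamma\to K$ be a homomorphism to a finite group with $\phi(\Gamma_0)=K$. Then $K$ can be identified with a direct product of groups $M(k)$, $k\in S$, in such a way that, in each factor, the image of $P$ fixes a nonzero vector and the image of $P^*$ fixes a nonzero covector.
\end{enumerate}
\end{thm}

\subsection{Limits with large gaps}

\begin{proof}[Proof of the first theorem of the introduction]
We may assume that $f$ is increasing. Apply Theorem \ref{thm:group} with $g(k):=f(k2^{25k^4})$, and fix $r$ generators of $\Gamma\times\Gamma$. Put $n(k):=(2r+1)|M(k)|$. For large $k<k'$ in $S$ we have
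\[
n(k')\ge k'\ge g(k)\ge f(n(k)).
\]
Let $(n_i)$ enumerate the numbers $n(k)$ for large $k\in S$. Let $G_j=\Gr(X_j)$ be a local-global convergent subsequence of the graphs $\Gr(M(k))$, $k\in S$.

Suppose that $\dpart(G_j,H_j)\to0$ in the ordinary sense. Then $|H_j|\to\infty$, since $H_j$ has subsets of approximately every proportion. It is enough to prove the conclusion along an arbitrary $\cU$.

Theorem \ref{thm:decode} gives an action on some $\bY$ that inherits the properties in Theorem \ref{thm:group}(2). By Theorem \ref{thm:regular}, it is a two-sided action on finite groups $K_j$, and $|H_j|\sim(2r+1)|K_j|$. By \eqref{eq:onto}, Theorem \ref{thm:group}(3) applies to both $\phi_j$ and $\psi_j$. Thus $K_j$ is a nonempty product of groups $M(k)$ with $k\in S$, and we have to show that there is only one factor.

Identify the factors with matrix groups by means of $\psi_j$. In each factor, $\psi_j(P)$ fixes a nonzero vector $v$. Every automorphism of $\SL_N(\F_2)$ is inner, or is an inner automorphism composed with the inverse transpose \cite{Die}. Comparing with the identification given by $\phi_j$, we see that in each factor at least one of $\phi_j(P^*)$ and $\phi_j(P)$ fixes a nonzero covector $w$. Let $B\subseteq K_j$ be the set of elements whose component $x$ in this factor satisfies $w(xv)=1$. Since $N\ge5$, its measure is
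\[
\frac{2^{N-1}}{2^N-1}\in\Bigl[\frac12,\frac{16}{31}\Bigr].
\]
If $w$ were fixed by $\phi_j(P)$, then $B$ would be invariant under $P\times P$, which is ergodic. So every factor gives a set $B$ that is invariant under $P^*\times P$. If there were two factors, the intersection of their sets would have measure in $[\frac14,(\frac{16}{31})^2]$. This interval does not meet $\{0,\frac12,1\}$. Hence $K_j\cong M(k)$ for some $k\in S$, and $k$ is large because $|H_j|\to\infty$.
\end{proof}

\begin{remark}\label{rem:optimal}
Suppose that a limit $\cG$ and an increasing sequence $(n_i)$ satisfy the conclusion of the theorem. There is a rational $\varepsilon>0$ such that every graph within partition distance $3\varepsilon$ of $\cG$ has its order in one of the intervals $[n_i/2,2n_i]$. Fix a graph $G$ within $\varepsilon$ of $\cG$. The graphs $H$ with $\dpart(G,H)<2\varepsilon$ can be enumerated by an algorithm, and their orders are unbounded. Given $n$, we can therefore compute the order $h(n)>2n$ of one of them. Then $n_{i+1}\le2h(n_i)$ for all $i$, so the gaps have a computable bound.
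\end{remark}

\subsection{Generic limits}

For the second theorem we need examples whose orders have bounded ratios. Let $p\ge5$ be prime and put $\Gamma_p:=\SL_p(\F_p[t])$. This group is a lattice in $\SL_p(\F_p((1/t)))$ and so has property (T). It is finitely presented \cite{RS}, and each of its finite quotients factors through $\SL_p(\F_p[t]/I)$ for a nonzero ideal $I$ \cite{BMS}. It is generated by the elementary matrices $e_{12}(1)$, $e_{12}(t)$ and the matrix of a $p$-cycle. We can thus take $r=6$ for $\Gamma_p\times\Gamma_p$, which gives graphs of maximum degree $26$.

Sending $t$ to a generator of $\F_{p^k}$ maps $\Gamma_p$ onto $\SL_p(\F_{p^k})$. The latter group is simple, since its center is trivial in characteristic $p$. We give it the two-sided action.

\begin{prop}\label{prop:power}
Let $X_j=\SL_p(\F_{p^{k_j}})$ with $k_j\to\infty$. If $(H_j)$ imitates $\bX$, then $|H_j|\sim13p^{a_j}$ for some integers $a_j$.
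\end{prop}

\begin{proof}
Let $\Lambda\le\Gamma_p$ be normal and of finite index. By simplicity, $\Lambda$ maps onto $X_j$. It has property (T), so $\Lambda\times1$ and $1\times\Lambda$ are ergodic on $\bX$ by Lemma \ref{lem:invariant}. Theorems \ref{thm:decode} and \ref{thm:regular} give finite quotients $K_j$ of $\Gamma_p$ with $|H_j|\sim13|K_j|$. By \eqref{eq:onto}, each such $\Lambda$ maps onto $K_j$. As $\Gamma_p$ has only finitely many subgroups of any given index, the least order of a nontrivial quotient of $K_j$ tends to infinity.

The group $\SL_p(\F_p[t]/I)$ has a normal $p$-subgroup with quotient the product of the simple groups $\SL_p(\F_p[t]/\mathfrak m)$, over the maximal ideals $\mathfrak m\supseteq I$. So $K_j$ has a normal $p$-subgroup with quotient a subproduct, indexed by a set $\Pi_j$ say. Hence
\[
|K_j|=p^{a_j}\prod_{\mathfrak m\in\Pi_j}\prod_{i=2}^{p}\bigl(1-p^{-i\deg\mathfrak m}\bigr).
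\]
The least degree of a member of $\Pi_j$ tends to infinity. There are at most $p^n$ maximal ideals of degree $n$, so $\sum_{\mathfrak m}p^{-2\deg\mathfrak m}<\infty$. The double product therefore tends to $1$.
\end{proof}

\begin{proof}[Proof of the second theorem of the introduction]
For $l\ge2$ put
\[
\mathcal O_l:=\{\cG\in\mathcal L_D:\mathcal F(\cG)\cap[1+1/l,\,l]=\emptyset\}.
\]
A diagonal argument shows that the complement of $\mathcal O_l$ is closed. Scaling sets are closed under inversion, so $\bigcap_l\mathcal O_l$ is the set in the theorem. By Baire's theorem it suffices to show that each $\mathcal O_l$ is dense. Fix a sequence $G_j\to\cG$, a number $\delta>0$ and a prime $p>\max(l,3)$.

Call a sequence of vertex sets \emph{closed} if only $o(|G_j|)$ edges leave it. Since the degrees are bounded, the closed sets form a complete subalgebra of the measure algebra. By an \emph{atom} we mean an atom of this subalgebra. Choose $\theta_0>0$ so that the atoms of measure less than $\theta_0$ have total measure less than $\delta$, and delete all edges that meet their union. Isolated vertices contribute no atoms, so every atom now has measure at least $\theta_0$.

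Next, add a disjoint copy of $\Gr(X_j)$, where $X_j=\SL_p(\F_{p^{k_j}})$. Consecutive groups in this family have orders of bounded ratio, so we can choose $k_j$ with
\[
0<\lim|\Gr(X_j)|/|G_j|<\min(\delta,\theta_0).
\]
Call the resulting graphs $G_j'$ and their limit $\cG'$. We have changed the graph only near a proportion $2\delta$ of the vertices, so $\cG'$ tends to $\cG$ as $\delta\to0$. We show that $\cG'\in\mathcal O_l$.

The action on $\bX$ is ergodic, so the new component is an atom. Its measure $\theta$ is smaller than that of every other atom. Let $\mathcal P$ be a finite partition of $(G_j')$ into closed sets, consisting of the atoms and of further sets of measure less than $\theta$. Consider any partition into closed sets with the same list of measures as $\mathcal P$. Each atom lies in a single class, which has measure at least $\theta$. The classes of measure at least $\theta$ have the same total measure as the atoms, so they are unions of atoms. Consequently,
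\begin{equation}\label{eq:pin}
\text{the class of measure $\theta$ is the new component.}
\end{equation}

Now let $H_j\to\cG'$. Refine $\mathcal P$ by the layers of the new component, and choose matching colorings of $H_j$. Let $H_j^0$ be the subgraph induced on the colors of these layers. Any coloring of $H_j^0$ extends to $H_j$ by keeping the other colors, and the extension is matched by a coloring of $G_j'$. By \eqref{eq:pin}, the colors used on $H_j^0$ are carried, up to a null set, by the new component. So $(H_j^0)$ imitates $\bX$, and Proposition \ref{prop:power} gives $\theta|H_j|\sim13p^{a_j}$. This applies to every sequence converging to $\cG'$. Hence $\mathcal F(\cG')\subseteq p^{\Z}$, and $\cG'\in\mathcal O_l$.
\end{proof}

\section{Proof of Theorem \ref{thm:decode}}\label{sec:decode}

Let $\ell_j$ be the coloring of $\Gr(X_j)$ by layers, and fix matching colorings $m_j$ of $H_j$. We first observe that the layers can be recognized from their quotient.

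\begin{lem}\label{lem:layers}
Every sequence of colorings of $H_j$ that refines $m_j$ is matched by colorings of $\Gr(X_j)$ that refine $\ell_j$ in the same way.
\end{lem}

\begin{proof}
Take any matching colorings of $\Gr(X_j)$. Merging colors gives colorings $\ell_j'$ that match $\ell_j$. A quotient determines the size and the average degree of each color class. So the class of $\ell_j'$ that corresponds to the layer of largest degree has, in the limit, the size of that layer and the largest possible average degree. It therefore agrees with that layer up to a null set. The layers have distinct degrees, so we can repeat the argument in decreasing order of degree. Thus $\ell_j'=\ell_j$ off a null set. Recoloring a null set of a bounded degree graph changes the quotient by $o(1)$.
\end{proof}

Every null set of vertices of $H_j$ meets $o(|H_j|)$ edges, since it is matched by a null set in $\Gr(X_j)$. We may therefore ignore null sets in $H_j$ as well.

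Suppose that layers $a$ and $b$ of $\Gr(X_j)$ are joined by a perfect matching. Consider the vertices of $H_j$ of color $a$ that have no neighbor of color $b$. By Lemma \ref{lem:layers}, this set is matched by a subset of layer $a$ that sends $o(|X_j|)$ edges to layer $b$. So it is null. On the other hand, the average number of neighbors of color $b$, over the vertices of color $a$, tends to $1$. The same holds with $a$ and $b$ exchanged. Hence, off a null set, the edges between colors $a$ and $b$ form a perfect matching.

Put $Y_j:=m_j^{-1}(0)$, so that $|H_j|\sim(2r+1)|Y_j|$. Up to null sets, the matchings at color $0$ identify $V(H_j)$ with $Y_j\times\{0,\dots,2r\}$. The matching between colors $2i-1$ and $2i$ then gives an injection defined on almost all of $Y_j$. Extend it to a permutation $s_i$ of $Y_j$. In this way the free group $F_r$ acts on $Y_j$. The next lemma says that this action is weakly contained in the action on $\bX$.

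\begin{lem}\label{lem:weak}
For every $B\in\fA_\bY$ and every finite $W\subseteq F_r$ there is $B'\in\fA_\bX$ such that $\mu(B')=\mu(B)$ and $\mu(wB'\triangle B')=\mu(wB\triangle B)$ for all $w\in W$.
\end{lem}

\begin{proof}
We may assume that $W$ is a ball around the identity, and we drop the index $j$. Put $c(y):=(1_B(wy))_{w\in W}$, and give the vertex $(y,a)$ the color $(c(y),a)$. By Lemma \ref{lem:layers} there is a matching coloring $(x,a)\mapsto(c_a'(x),a)$ of $\Gr(X)$. In $H$, almost every edge between colors $0$ and $a$ joins vertices with the same value of $c$. Hence $c_a'=c_0'$ almost everywhere; call this function $c'$.

The edges between layers $2i-1$ and $2i$ show that $(c'(x),c'(s_ix))$ has the same limiting distribution as $(c(y),c(s_iy))$. In particular,
\[
c'(s_ix)_w=c'(x)_{ws_i}\qquad\text{whenever } w,\,ws_i\in W,
\]
for almost all $x$. Induction on the length of $w$ gives $c'(x)_w=c'(wx)_1$ almost everywhere. So for $B':=\{x:c'(x)_1=1\}$, the family $(1_{B'}(wx))_{w\in W}$ has the same limiting distribution as $c(y)$.
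\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decode}]
Suppose that $w\in F_r$ is trivial in $\Delta$. By Lemma \ref{lem:weak}, it fixes every element of $\fA_\bY$. A permutation that moves $n$ points maps some set of at least $n/3$ points off itself. So $w$ is trivial in $\cS_\bY$, and we have an action of $\Delta$ on $\bY$. The statement about $\Lambda$ follows from Lemma \ref{lem:weak}, applied to words representing generators of $\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:regular}}\label{sec:regular}

Write $\lambda,\rho:\Gamma\to\cS_\bY$ for the actions of the two factors. Let $C$ be the centralizer of $\rho(\Gamma)$ in $\cS_\bY$, so that $\lambda(\Gamma)\subseteq C$. The set on which two elements of $C$ agree is $\rho(\Gamma)$-invariant. Hence distinct elements of $C$ are at distance $1$.

Fix a finite generating set $T$ of $\Gamma$ with Kazhdan constant $\kappa>0$. Represent each $\rho(s)$, $s\in T$, by permutations $s_j$. Put
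\[
\delta_j(\sigma):=\max_{s\in T}d(s_j\sigma,\sigma s_j)\qquad(\sigma\in\Sym(Y_j)),
\]
and let $\delta$ be the corresponding function on $\cS_\bY$. The following lemma is the correction principle of \cite{KT}.

\begin{lem}\label{lem:near}
With $L:=50\kappa^{-2}$, for each $\sigma\in\cS_\bY$ there is $\tau\in C$ with $d(\sigma,\tau)\le L\delta(\sigma)$.
\end{lem}

\begin{proof}
We may assume that $L\delta(\sigma)<1$. Give the $Y_j\times Y_j$ matrices the norm $\|a\|^2:=|Y_j|^{-1}\sum|a(x,y)|^2$, and form the ultraproduct of these Hilbert spaces. Permutation matrices embed $\cS_\bY$ in it, with $\|\sigma-\tau\|^2=2d(\sigma,\tau)$. Conjugation by $\rho$ is a unitary representation of $\Gamma$ on the closed span of $\cS_\bY$.

Let $a$ be the projection of $\sigma$ to the invariant vectors. By property (T),
\[
\|a-\sigma\|^2\le2\kappa^{-2}\delta(\sigma).
\]
The vector $a$ lies in the closed convex hull of the orbit of $\sigma$. The ultraproduct of the sets of doubly stochastic matrices is closed and convex, so $a$ is represented by doubly stochastic matrices $a_j$.

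For $t\in[\frac35,\frac45]$, the set $E_j(t):=\{(x,y):a_j(x,y)>t\}$ is the graph of a partial injection. At most $2|Y_j|$ positions carry an entry greater than $3/5$ in $a_j$ or in $s_ja_js_j^{-1}$. So by the Cauchy--Schwarz inequality,
\[
\int_{3/5}^{4/5}|E_j(t)\triangle(s_j\times s_j)E_j(t)|\,dt
\le\sqrt2\,|Y_j|\,\|a_j-s_ja_js_j^{-1}\|=o(|Y_j|).
\]
Choose $t_j$ so that the integrand at $t_j$ is $o(|Y_j|)$ for all $s\in T$. The partial injection $E_j(t_j)$ agrees with $\sigma_j$ at all but at most $25|Y_j|\,\|a_j-\sigma_j\|^2$ points. Its domain is thus an invariant element of $\fA_\bY$ of positive measure, and so has measure $1$. Extending the partial injections to permutations gives the required $\tau$.
\end{proof}

Thus $C$ is a uniformly discrete group that is definable in the sense of continuous logic. Such groups are ultraproducts of finite groups. We include the short argument; compare \cite{KT,AT2}, and \cite[Section 3]{AG} for the unitary case.

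\begin{lem}\label{lem:pseudofinite}
There are subsets $K_j\subseteq\Sym(Y_j)$, carrying group operations $*$, such that the natural map from the algebraic ultraproduct $\prod_\cU K_j$ to $\cS_\bY$ is an isomorphism onto $C$. In particular,
\[
\max_{g,h\in K_j}d(g*h,gh)\to0 ,
\]
and distinct elements of $K_j$ are at distance $1-o(1)$, uniformly.
\end{lem}

\begin{proof}
Put
\[
\eta_j:=\max_{\sigma}\min_{\tau}\max\bigl(\delta_j(\tau),\,d(\sigma,\tau)-L\delta_j(\sigma)\bigr),
\]
where $\sigma$ and $\tau$ range over $\Sym(Y_j)$. Applying Lemma \ref{lem:near} to a sequence of maximizers shows that $\eta_j\to0$. It follows that the elements of $C$ are exactly those represented by sequences in $C_j:=\{\tau:\delta_j(\tau)\le\eta_j\}$.

Let $K_j$ be a maximal $\frac12$-separated subset of $C_j$. The map $\prod_\cU K_j\to C$ is injective. Every element of $C$ is within $\frac12$ of its image, so the map is also surjective. Define $g*h$ to be an element of $K_j$ nearest to $gh$. Our bijection then carries $*$ to the multiplication of $C$. By \L o\'s's theorem, $(K_j,*)$ is a group. The uniform statements follow by choosing a worst pair for each $j$.
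\end{proof}

\begin{fact}[Becker and Chapman \cite{BC}]\label{fact:BC}
There is an absolute constant $c$ with the following property. Let $K$ be a finite group and $Y$ a finite set, and let $u:K\to\Sym(Y)$ satisfy $d(u(gh),u(g)u(h))\le\varepsilon$ for all $g,h\in K$. Then $K$ has an action on a set $Y'\supseteq Y$, with $|Y'|\le(1+c\varepsilon)|Y|$, in which each $g$ agrees with $u(g)$ on all but at most $c\varepsilon|Y'|$ points of $Y$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
By Lemma \ref{lem:pseudofinite} and Fact \ref{fact:BC}, after adding $o(|Y_j|)$ points we may assume that $K_j$ acts on $Y_j$ and that $C=\prod_\cU K_j$. Since $\lambda(\Gamma)\subseteq C$ is ergodic, one orbit of $K_j$ has measure tending to $1$. Discard the others. The action of $K_j$ is now transitive, and it is faithful because distinct elements are far apart.

Let $Z_j$ be the centralizer of $K_j$ in $\Sym(Y_j)$; it acts freely. For $s\in T$, the element $\rho(s)$ commutes with all of $C$, so $\max_{g\in K_j}d(gs_j,s_jg)\to0$. Let $a_j$ be the average of the matrices $gs_jg^{-1}$ over $g\in K_j$. Then $\|a_j-s_j\|\to0$. The entries of $a_j$ greater than $\frac12$ define a $K_j$-equivariant partial injection that agrees with $s_j$ almost everywhere. By transitivity, it belongs to $Z_j$. Hence $\rho(\Gamma)\subseteq\prod_\cU Z_j$.

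The orbits of $Z_j$ all have the same size and $\rho(\Gamma)$ is ergodic, so $Z_j$ is transitive. Therefore $K_j$ acts freely as well as transitively. We may identify $Y_j$ with $K_j$, so that $K_j$ acts by left translations and $Z_j$ is the group of right translations. Since $\Gamma$ is finitely presented, the homomorphisms $\lambda$ and $\rho$ into these two algebraic ultraproducts lift to homomorphisms $\phi_j,\psi_j:\Gamma\to K_j$. The orbits of their images are cosets, so ergodicity makes them surjective.
\end{proof}

\section{Proof of Theorem \ref{thm:group}}\label{sec:group}

We obtain $S$ from a tiling problem, express the tiling problem by a finitely presented ring $R$, and take $\Gamma$ to be a Steinberg group over $R$.

A \emph{tiling system} consists of a finite set $\Sigma$ of symbols, a distinguished symbol $*\in\Sigma$, a finite window $E\subseteq\Z^2$, and a set of forbidden patterns $E\to\Sigma$. A \emph{solution} is a finite quotient $\Omega$ of $\Z^2$ together with a map $\Omega\to\Sigma$ that contains no translate of a forbidden pattern and takes the value $*$ exactly at $0$. Its \emph{size} is $|\Omega|$. The following construction is of a standard kind; compare \cite{JV}.

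\begin{lem}\label{lem:tiling}
For every computable $g$ there is a tiling system whose set $S$ of sizes of solutions is infinite and satisfies Theorem \ref{thm:group}(1). Each of its solutions has $\Omega=(\Z/l)^2$ for some $l$.
\end{lem}

\begin{proof}
We may assume that $g$ is increasing and $g(n)>n$. Consider a one-tape Turing machine, started on a blank tape, that marks the cells it visits and repeats the following cycle forever. It enters a special \emph{flag} state at cell $0$ for one step, computes an upper bound $s$ for the number of cells visited up to that step, walks $g(2^{s^2})$ cells to the right, and returns.

The machine never repeats a configuration. So a flag time $t$ is at most exponential in the corresponding $s$, and $(t+1)^2\le2^{s^2}$ when $t$ is large. Every later flag time $t'$ then satisfies $t'\ge g((t+1)^2)$. We construct a tiling system with
\[
S=\{(t+1)^2:t\text{ is a flag time}\}.
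\]

Regard the machine as a cellular automaton of radius $1$, started from one seed state in a blank background. A symbol consists of a state of the automaton and at most one of three marks, called \emph{row}, \emph{column} and \emph{diagonal}. There is one further symbol $*$, which has the seed state and all three marks. The rules are these:
\begin{itemize}
\item the three marks are invariant under translation by $(1,0)$, $(0,1)$ and $(1,1)$, respectively;
\item a cell with the row mark is blank, unless its symbol is $*$;
\item the state of a cell without the row mark is obtained by applying the automaton to the three cells below it;
\item the cell below $*$ is in the flag state.
\end{itemize}

In a solution, the subgroups of $\Omega$ generated by $(1,0)$, by $(0,1)$ and by $(1,1)$ intersect pairwise in $0$. This forces $\Omega=(\Z/l)^2$. Every row meets column $0$, so only row $0$ carries the row mark. For $0\le t<l$, row $t$ is therefore the configuration at time $t$ when seeds are placed at the multiples of $l$. Up to time $l-1$, cell $0$ is influenced only by the seed at $0$. So the last rule says that $l-1$ is a flag time. Conversely, every flag time gives a solution.
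\end{proof}

Fix such a system. Let $B$ be the unital $\F_2$-algebra generated by commuting invertible elements $\sigma,\tau$ and by orthogonal idempotents $p_t$, $t\in\Sigma$, with sum $1$, subject to the relation
\begin{equation}\label{eq:pattern}
\prod_{(a,b)\in E}\sigma^{-a}\tau^{-b}\,p_{\xi(a,b)}\,\sigma^a\tau^b=0
\end{equation}
for each forbidden pattern $\xi$. The product is taken in any fixed order. We call $\sigma^{\pm1}$, $\tau^{\pm1}$ and the $p_t$ the \emph{letters}.

Put $e:=p_*\otimes p_*\in B\otimes B$. Let $R$ be obtained from $B\otimes B$ by adjoining generators $F,\gamma,q_1,q_2,q_3$ with the following relations, where $a$ ranges over the letters:
\begin{align}
F^2&=1, & F(a\otimes1)F&=1\otimes a,\label{eq:flip}\\
\gamma e=e\gamma&=e, & \gamma(a\otimes1)&=(a\otimes a)\gamma,\label{eq:copy}\\
q_1+q_2+q_3&=1, & q_i(\sigma\otimes1)q_i&=0.\label{eq:three}
\end{align}
The ring $R$ is finitely presented. Relation \eqref{eq:copy} is a version of the multiplicative unitary relation in \cite{AG}, and it extends from letters to all words. Let $R_0\subseteq R$ be the unital subring generated by $a\otimes1$ and $1\otimes a$ for $a\in\{\sigma^{\pm1},\tau^{\pm1},p_*\}$.

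A solution $\Omega=(\Z/l)^2$ with $l\ge2$ gives a representation of $R$. Let $V$ be the $\F_2$-vector space with basis $(\delta_\omega)_{\omega\in\Omega}$. Let $\sigma$ and $\tau$ translate the basis, and let $p_t$ project onto the cells with symbol $t$. On $W:=V\otimes V$, let $F$ be the flip, and put
\[
\gamma(\delta_\omega\otimes\delta_0):=\delta_\omega\otimes\delta_\omega,\qquad
\gamma(\delta_\omega\otimes\delta_{\omega'}):=0\quad(\omega'\ne0).
\]
The permutation $\sigma\otimes1$ of the basis of $W$ has no fixed point. Color its cycles properly with three colors, and let the $q_i$ project onto the color classes. All the relations hold. Since $\sigma,\tau,p_*$ generate $\End(V)$, the subring $R_0$ maps onto $\End(W)$.

The key point is that there is a converse.

\begin{prop}\label{prop:ring}
Let $A$ be a finite quotient of $R$ onto which $R_0$ maps. Then $A$ is a product of algebras $M_{k^2}(\F_2)$ with $k\in S$, and $e$ has rank one in each factor.
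\end{prop}

\begin{proof}
We keep the same names for elements of $R$ and their images. By hypothesis, $A$ is spanned by the elements $u\otimes u'$, where $u$ and $u'$ are words.

\emph{Step 1: $AeA=A$.} Otherwise $e=0$ in some simple quotient $\bar A$. The identity
\[
(p_*\otimes1)(u\otimes u')(1\otimes p_*)=(1\otimes u')\,e\,(u\otimes1)
\]
gives $(p_*\otimes1)\bar A(1\otimes p_*)=0$. So one of $p_*\otimes1$ and $1\otimes p_*$ vanishes in $\bar A$, and by \eqref{eq:flip} both do. The remaining generators of $R_0$ commute, so $\bar A$ is a field. Now \eqref{eq:three} gives $q_1=q_2=q_3=0$ and $q_1+q_2+q_3=1$, a contradiction.

\emph{Step 2: $eAe$ is a Boolean ring.} For a word $u$, put $c(u):=e(u\otimes1)e$ and $c'(u):=e(1\otimes u)e$. Then
\begin{equation}\label{eq:commute}
e(u\otimes u')e=c(u)c'(u')=c'(u')c(u).
\end{equation}
By \eqref{eq:copy},
\[
c(u)=e\gamma(u\otimes1)e=e(u\otimes u)\gamma e=c(u)c'(u).
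\]
Conjugation by $F$ gives $c'(u)=c'(u)c(u)$. Hence $c(u)=c'(u)$, and this element is idempotent. By \eqref{eq:commute}, these idempotents commute and generate $eAe$. Thus $eAe\cong\F_2^m$ for some $m$.

By Step 1, $A$ is Morita equivalent to $eAe$ through the module $Ae$. So $A$ is a product of $m$ algebras $\End_{\F_2}(W)$, and $e$ has rank one in each. Fix one of these factors.

\emph{Step 3: $W$ is a tensor square.} Let $B_1$ and $B_2$ be the images of $B\otimes1$ and $1\otimes B$. They commute and generate $\End(W)$. The radical of $B_1$ generates a nilpotent ideal of $\End(W)$, so it is zero. The center of $B_1$ is central in $\End(W)$, so it is $\F_2$. By Wedderburn's theorems, $B_1\cong\End(V)$ for an $\F_2$-vector space $V$. Conjugation by $F$ identifies $B_2$ with $B_1$. We may therefore write $W=V\otimes V$, where $V$ is a simple $B$-module and $B\otimes B$ acts in the obvious way. The idempotent $p_*$ has rank one on $V$; let $o$ span its image.

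\emph{Step 4: $V$ comes from a solution.} Let $\Omega$ be the set of nonzero vectors of the form $uo$, with $u$ a word. It spans $V$. By \eqref{eq:copy},
\[
\gamma(\omega\otimes o)=\omega\otimes\omega\qquad(\omega\in\Omega).
\]
Suppose that some $\omega\in\Omega$ is a sum $\omega_1+\dots+\omega_n$ of linearly independent elements of $\Omega$. The last display gives $\sum_i\omega_i\otimes\omega_i=\sum_{i,i'}\omega_i\otimes\omega_{i'}$, so $n=1$. Thus $\Omega$ is a basis.

The elements $\sigma$ and $\tau$ permute $\Omega$. For $\omega\in\Omega$, the nonzero terms of $\omega=\sum_tp_t\omega$ are distinct elements of $\Omega$. So there is exactly one such term, and it equals $\omega$. This assigns a symbol to each point of $\Omega$, and only $o$ receives $*$. It also shows that $\sigma$ and $\tau$ together act transitively, so $\Omega$ is a quotient of $\Z^2$ with origin $o$. By \eqref{eq:pattern} it is a solution. Hence $k:=\dim V$ belongs to $S$, and $\dim W=k^2$.
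\end{proof}

For a unital ring $A$, the Steinberg group $\St_n(A)$ has generators $x_{ij}(a)$, for $1\le i\ne j\le n$ and $a\in A$. The relations say that each $x_{ij}$ is additive, that $[x_{ij}(a),x_{jk}(b)]=x_{ik}(ab)$ for $i\ne k$, and that $x_{ij}(a)$ commutes with $x_{kl}(b)$ when $j\ne k$ and $i\ne l$. It maps onto the group $E_n(A)\le\GL_n(A)$ generated by the elementary matrices, which is perfect for $n\ge3$.

\begin{fact}\label{fact:K}
\leavevmode
\begin{enumerate}
\item If $A$ is finitely generated and $n\ge3$, then $\St_n(A)$ has property (T) \cite{EJ}.
\item If $A$ is finitely presented and $n\ge4$, then $\St_n(A)$ is finitely presented \cite{KM}.
\item If $A$ is finite, then a normal subgroup of $E_5(A)$ that contains no nontrivial elementary matrix is central.
\item If $A$ is finite, then the kernel of $\St_5(A)\to E_5(A)$ is central and embeds in $K_2(A)$. It is trivial when $A$ is a product of matrix algebras over finite fields.
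\end{enumerate}
\end{fact}

Finite rings have stable rank one. Item (3) is therefore a case of Bass's theorem on normal subgroups \cite{Bass}. Item (4) follows from injective stability for $K_2$ \cite{vdK}, together with the centrality of stable $K_2$, its Morita invariance, and its vanishing for finite fields \cite{Mil}.

We now put $\Gamma:=\St_5(R)$ and let $\Gamma_0$ be the image of $\St_5(R_0)$. Let $\Gamma_1$ be the image of $\St_4(R)$ on the indices $2,\dots,5$, and put
\[
P:=\langle\Gamma_1,\,x_{12}(1),\,x_{21}(1-e)\rangle,\qquad
P^*:=\langle\Gamma_1,\,x_{21}(1),\,x_{12}(1-e)\rangle .
\]
By Fact \ref{fact:K}, $\Gamma$ is finitely presented, and $\Gamma$, $\Gamma_0$ and $\Gamma_1$ have property (T). In particular, all these groups are finitely generated.

Suppose that $R$ maps onto $\End_{\F_2}(W)$ and that $e$ has rank one there, say $e\xi=w_0(\xi)v_0$. Then $\Gamma$ maps onto $\SL(W^5)$. The group $P$ fixes the vector $v:=(v_0,0,0,0,0)$, and $P^*$ fixes the covector $w:=(w_0,0,0,0,0)$. We need to know that they fill the stabilizers in a bounded number of steps.

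\begin{lem}\label{lem:bounded}
In this situation, every element of $\Stab(v)$ is a product of a bounded number of images of $x_{12}(1)$, $x_{21}(1-e)$ and elements of $\Gamma_1$. The bound does not depend on $W$. The corresponding statement holds for $\Stab(w)$ and the generators of $P^*$.
\end{lem}

\begin{proof}
The second statement is the transpose of the first. Write $W^5=W\oplus W^4$. The image of $\Gamma_1$ is $\GL(W^4)=\SL(W^4)$. Put
\[
U^+:=\left\{\begin{pmatrix}1&Z\\0&1\end{pmatrix}\right\},\qquad
U^-:=\left\{\begin{pmatrix}1&0\\Z&1\end{pmatrix}:Zv_0=0\right\}.
\]
The $\GL(W^4)$-conjugates of $x_{12}(1)$ are the elements of $U^+$ with $Z$ surjective. Those of $x_{21}(1-e)$ are the elements of $U^-$ with $\ker Z=\langle v_0\rangle$. In each case they make up more than half of the group. So every element of $U^+$ or $U^-$ is a product of two such conjugates.

Let $h=(h_{ab})_{a,b=1,2}$ fix $v$, so that $h_{11}v_0=v_0$ and $h_{21}v_0=0$. We multiply $h$ on the left three times. Choose $Z:W\to W^4$ with kernel $\langle v_0\rangle$ and with image meeting that of $h_{21}$ trivially. Since $h$ is injective, $h_{21}+Zh_{11}$ has kernel $\langle v_0\rangle$. So after multiplying by an element of $U^-$, we have $\ker h_{21}=\langle v_0\rangle$. Now $1-h_{11}$ factors through $h_{21}$, so an element of $U^+$ makes $h_{11}=1$. An element of $U^-$ then makes $h_{21}=0$. What remains lies in $U^+\GL(W^4)$.
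\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
Part (1) is Lemma \ref{lem:tiling}.

For (2), choose a solution of each size $k>1$ in $S$. The associated representation of $R$ on a space $W$ of dimension $k^2$ gives $\pi_k:\Gamma\to\SL(W^5)=M(k)$. We have $\pi_k(\Gamma_0)=M(k)$, so $\Gamma_0\times1$ and $1\times\Gamma_0$ are ergodic by Lemma \ref{lem:invariant}(1).

Consider an element of $\fA_\bX$ that is invariant under $P^*\times P$. By Lemma \ref{lem:invariant}(1), it is invariant under every sequence of elements from the images of $\Gamma_1\times\Gamma_1$. By Lemma \ref{lem:bounded}, it is then invariant under every sequence from $\Stab(w)\times\Stab(v)$. By Lemma \ref{lem:invariant}(2), it is represented by unions of double cosets $\Stab(w)x\Stab(v)$. There are two such double cosets, distinguished by the value of $w(xv)$, and both have measure tending to $\frac12$.

In the same way, an element invariant under $P\times P$ is represented by unions of double cosets of $\Stab(v)$. Again there are two, and one of them is $\Stab(v)$ itself, whose measure tends to $0$. So $P\times P$ is ergodic.

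For (3), the Steinberg relations show that $I:=\{a\in R:\phi(x_{ij}(a))=1\}$ does not depend on $i,j$ and is a two-sided ideal. The ring $A:=R/I$ is finite, and $K=\St_5(A)/N$ for a normal subgroup $N$ that contains no $x_{ij}(a)$ with $a\ne0$. Let $\bar N$ be the image of $N$ in $E_5(A)$. Suppose that $\bar N$ contains the image of $x_{ij}(a)$. By Fact \ref{fact:K}(4), $N$ contains $x_{ij}(a)z$ for a central element $z$. It then contains
\[
[x_{ij}(a)z,\,x_{jl}(1)]=x_{il}(a)\qquad(l\ne i,j),
\]
so $a=0$. By Fact \ref{fact:K}(3), $\bar N$ is central.

Let $A_0$ be the image of $R_0$ in $A$. The hypothesis $\phi(\Gamma_0)=K$ gives $E_5(A)=E_5(A_0)\bar N$. Passing to commutator subgroups, we get $E_5(A)=E_5(A_0)$, and hence $A=A_0$. By Proposition \ref{prop:ring}, $A$ is a product of algebras $M_{k^2}(\F_2)$ with $k\in S$. By Fact \ref{fact:K}(4), $\St_5(A)=E_5(A)$ is the product of the corresponding groups $M(k)$. Its center is trivial, so $N=1$ and $K$ is this product. Finally, $e$ has rank one in each factor, so $P$ and $P^*$ fix a nonzero vector and a nonzero covector there, respectively.
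\end{proof}

\end{document}
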